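# Rich lines in grids: a short self-contained proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Murphy's structure theorem for rich lines in grids, and of his upper and lower bounds for the number of rich lines in general position. The upper bounds follow from one recursive inequality, which replaces the Balog–Szemerédi–Gowers theorem and the product theorems for the affine group. The lower bounds follow from one construction that works in every field. The only incidence estimate needed is proved in full. A small variation of the construction improves the exponent in Murphy's lower bound from $1/2$ to $2/3$.

## 1. Introduction

Let $F$ be a field of characteristic $p$. In characteristic zero we put $p=\infty$ and $1/p=0$. Let $Y\subset F$ have $N$ elements. A line in $F^2$ is *$\alpha$-rich* if it contains at least $\alpha N$ points of $Y\times Y$. A *pencil* is the set of all lines through one point, or of all lines in one direction.

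Lines are in *general position* if no two are parallel and no three are concurrent. Let $\mathrm{RLGP}(F,N,\alpha)$ be the largest number of $\alpha$-rich lines in general position, over all $Y$ of size $N$.

Logarithms are natural. The constants $c,C$, and those implied by $\ll$ and $O$, are positive and absolute.

**Theorem 1.** *Let $0<\alpha\le1$, let $L$ be a set of $\alpha$-rich lines in $Y\times Y$, and let $J\ge1$ be an integer with*
$$(\alpha/2)^{2^J}\ge\max\{1/N,\ N/p\}.$$
*Then some pencil contains at least $N^{-C/J}|L|$ lines of $L$.*

**Theorem 2.** *Let $0<\alpha<1$ and $3\le N\le p$.*

*(a) We have*
$$\log \mathrm{RLGP}(F,N,\alpha)\ge c\left(\frac{(1-\alpha)\log N}{\log\log N}\right)^{1/2}.$$

*(b) If $N^{1+\log(2/\alpha)/\log\log N}\le p$, then, with $C_\alpha$ depending only on $\alpha$,*
$$\log \mathrm{RLGP}(F,N,\alpha)\le C_\alpha\frac{\log N}{\log\log N}.$$

For $F=\mathbb C$ and $F=\mathbb F_p$ these are the main results of Murphy [10, Theorems 4 and 3]. His Theorem 4 has the hypotheses of our Theorem 1 and the formally weaker conclusion $\gg(\alpha/2)^{C2^J}N^{-C/J}|L|$. Since $e^{c\sqrt x}\gg x$, part (a) also contains his Theorem 2, the bound $\mathrm{RLGP}(\mathbb Q,N,\alpha)\gg(1-\alpha)\log N/\log\log N$.

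### Previous work

Elekes [4] proved the structure theorem over $\mathbb R$ when $|L|$ is comparable to $N$. Building on Borenstein and Croot [2], Amirkhanyan, Bush, Croot and Pryby [1] proved that $\mathrm{RLGP}(\mathbb R,N,\alpha)\le N^{o(1)}$. To our knowledge, Murphy's bounds for $\mathrm{RLGP}$ are the best previously known.

Murphy's upper bound has three ingredients:

- an asymmetric Balog–Szemerédi–Gowers theorem for group actions;
- product theorems for the affine group, which rest on Ruzsa calculus and sum-product estimates;
- incidence theorems over $\mathbb C$ and $\mathbb F_p$.

His lower bound uses a theorem of Klawe [6] over $\mathbb F_p$, and Grosu's rectification theorem to pass to $\mathbb C$.

Rudnev and Shkredov [12] shortened the proof of the product theorem, using Szőnyi's theorem on directions. Petridis, Roche-Newton, Rudnev and Warren [11] deduced an energy bound in the affine group from Rudnev's point–plane theorem. Their resulting theorem on rich lines avoids Balog–Szemerédi–Gowers, but is nontrivial only for $|L|\gg N^{2/3}$. Recently, Lewko [7] and Miao and Xie [9] found polynomial proofs of the Szemerédi–Trotter theorem that also work in positive characteristic.

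### What is new

The main new step is Lemma 4, the inequality
$$\Phi(t)^4\le2\Phi(t/R)+O(R^{-1/4}).$$
Here $\Phi(t)$ is the largest weighted richness of a family of lines in which each line has weight at most $t$ and each pencil has small weight. The proof consists of Cauchy–Schwarz and one application of a point–line estimate to a grid of fixed points. Iterating the inequality gives Theorem 1.

The argument needs no approximate subgroups, product theorem, energy bound, point–plane theorem or dyadic decomposition. Its one geometric input, Lemma 3, is a point–line estimate of the kind that [10] also uses, and we include its proof.

The lower-bound construction works directly in every field and gives sets of every prescribed size $N\le p$. In Section 6, which is not needed for Theorems 1 and 2, we show that the exponent $1/2$ in Theorem 2(a) can be replaced by $2/3$.

The only facts we quote are unique factorisation of polynomials, the basic properties of resultants, and Chebyshev's estimate for primes.

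### Borrowed ideas

The proof of Lemma 3 is a compact form of the argument of Miao and Xie [9], which is closely related to that of [7]. We claim no novelty for it.

The pairs $(g^{-1}h,hg^{-1})$ form Elekes's commutator graph [5]. The Cauchy–Schwarz step that makes both members rich appears in [1], where it is used for $|L|$ close to $N$. Fixed points of quotients also play a role in [11, 12]. Taking repeated quotients goes back to [2], and repeatedly flattening a measure is the scheme of Bourgain and Gamburd [3].

The blocks in Section 5 are Følner-type sets, as in [6, 10]. A probabilistic construction of dense almost invariant subsets of $\mathbb F_p$ appears in [8].

## 2. The point–line estimate

Let $G$ be the group of maps $x\mapsto ax+b$ with $a\ne0$. We identify each map with its graph, so $G$ consists of the lines that are neither horizontal nor vertical. Within $G$, the pencils are the sets $\{g:g(x)=y\}$ and the sets of maps with a given slope. Left and right multiplication therefore send pencils to pencils.

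For a finite nonempty set $X\subset F$, put
$$r_X(g)=\frac{|X\cap gX|}{|X|}=r_X(g^{-1}).$$
The line $g$ contains exactly $r_X(g)|X|$ points of $X\times X$.

Fix $\delta>0$. For $t>0$, a *$t$-weight* is a finitely supported function $\nu:G\to[0,t]$ with total mass at most $1$ and mass at most $\delta$ on each pencil. We write $\nu(f)=\sum_g\nu(g)f(g)$.

**Lemma 3.** *For every $t$-weight $\nu$ and every finite nonempty $X\subset F$,*
$$\nu(r_X)\ll(\delta+t|X|)^{1/4}+|X|/p.$$

*Proof.* Put $m=|X|$. We use the following claim.

> If $q\ge1$ is an integer and $4qm\le p$, then the lines $g\in G$ with $r_X(g)\ge1/q$ are covered by at most $4q^2$ pencils and at most $36q^3m$ further lines.

To deduce the lemma, put $\varepsilon=\max\{(\delta+tm)^{1/4},\,4m/p\}$. We may assume $\varepsilon\le1$. With $q=\lfloor1/\varepsilon\rfloor$, the claim gives
$$\nu(r_X)\le 1/q+4q^2\delta+36q^3mt\le38\varepsilon.$$

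To prove the claim, put $k=4q^2$ and $d=4qm$. Consider polynomials $W(x,y,z)$ of total degree less than $d$ in $x,y$ and degree less than $k$ in $z$. They form a space of dimension $kd(d+1)/2>2k^2m^2$. At each $(x_0,y_0)\in X\times X$ we require
$$\xi^k\ \text{ divides }\ W(x_0+\xi,\ y_0+z\xi,\ z)\quad\text{in }F[\xi,z].$$
For $i<k$, the coefficient of $\xi^i$ has degree less than $k+i<2k$ in $z$. So each point imposes at most $2k^2$ linear conditions, and there is a nonzero solution $W$.

If the line $y=ax+b$ is $1/q$-rich in $X\times X$, then $W(x,ax+b,a)$ has at least $km/q=d$ roots with multiplicity. It is therefore the zero polynomial. Hence $V(x,ax+b,a)=0$ in $F[x]$ for some irreducible factor $V$ of $W$. We say that the line *belongs to* $V$. Differentiating in $x$ shows that the same identity holds for $V'=V_x+zV_y$.

Let $d_V$ and $k_V$ be the degrees of $V$ in $(x,y)$ and in $z$. Then $\sum_Vd_V<d$ and $\sum_Vk_V<k$. We count the rich lines belonging to each $V$.

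*Case $V'\ne0$.* Since $V'$ has smaller degree in $(x,y)$ than $V$, the two are coprime. Let $P(x,y)$ be their resultant in $z$, or let $P=V$ if $k_V=0$. Then $P$ is nonzero, lies in the ideal $(V,V')$, and has degree at most $(2k_V+1)d_V\le2kd_V$. Each line belonging to $V$ gives a factor $y-ax-b$ of $P$. So there are at most $2kd_V$ such lines.

*Case $V'=0$.* The polynomial $V(x,w+zx,z)$ has zero $x$-derivative and $x$-degree less than $p$, so it does not involve $x$. Thus $V=U(y-zx,z)$ with $U(w,z)$ irreducible. If a line belonging to $V$ passes through $(x_0,y_0)$, then its slope is a root of
$$V(x_0,y_0,z)=U(y_0-zx_0,z).$$

- Suppose this polynomial in $z$ is nonzero for every grid point. Then each grid point lies on at most $k_V$ lines belonging to $V$. So at most $k_Vm^2/(m/q)=k_Vqm$ of these lines are rich.
- Suppose it is zero for some $(x_0,y_0)$. Then $w-y_0+zx_0$ divides $U$, so $V$ is a scalar multiple of $y-y_0-z(x-x_0)$. All lines belonging to $V$ then pass through $(x_0,y_0)$. There are fewer than $k$ such factors, since each has $k_V=1$.

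In total we have at most $k$ pencils and $2kd+kqm=36q^3m$ further lines. ∎

## 3. The recursion

Fix $Y$ and write $r=r_Y$. Fix $R\ge1$, take $\delta=R^{-6}$, and define
$$\Phi(t)=\sup\{\nu(r):\nu\text{ is a $t$-weight}\}.$$

**Lemma 4.** *If $t>0$ and $t\ge1/p$, then $\Phi(t)^4\le2\Phi(t/R)+O(R^{-1/4})$.*

*Proof.* Let $\nu$ be a $t$-weight. Give each pair $(g,h)\in G^2$ the mass $\nu(g)\nu(h)$, and write
$$u=g^{-1}h,\qquad v=hg^{-1}=gug^{-1}.$$

*Step 1: both quotients are rich on average.* Let $\psi=\sum_g\nu(g)\mathbf 1_{gY\times g^{-1}Y}$, a function on $F^2$. Then
$$\sum_{Y\times Y}\psi=N^2\nu(r^2),\qquad \sum_{F^2}\psi^2=N^2\sum_{g,h}\nu(g)\nu(h)\,r(u)r(v).$$
Two applications of Cauchy–Schwarz give
$$\nu(r)^4\le\nu(r^2)^2\le\sum_{g,h}\nu(g)\nu(h)\,r(u)r(v).\tag{1}$$

*Step 2: remove the heavy quotients.* Let $\lambda(w)$ be the mass of the pairs with $u=w$, and let $\rho(w)$ be the mass of the pairs with $v=w$. Each of $\lambda,\rho$ has total mass at most $1$. Each has mass at most $\delta$ on any pencil $P$, because for fixed $g$ the map $h$ must lie in the pencil $gP$ or $Pg$, respectively.

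Put
$$H=\{w\in G:\lambda(w)+\rho(w)>t/R\}.$$
The restrictions of $\lambda$ and $\rho$ to $G\setminus H$ are $(t/R)$-weights. Since $r\le1$, the pairs with $u\notin H$ contribute at most $\Phi(t/R)$ to the right side of (1). The same holds for the pairs with $v\notin H$. Thus
$$\nu(r)^4\le2\Phi(t/R)+\Pi,$$
where $\Pi$ is the mass of the pairs with $u,v\in H$.

*Step 3: few pairs have two heavy quotients.* The maps $u$ and $v$ have the same slope $a$. If $a=1$, then $g$ and $h$ have the same slope, and such pairs have mass at most $\delta$.

A map of slope $a\ne1$ has a unique fixed point, and is determined by $a$ and that point. Let $X_a$ be the set of fixed points of the elements of $H$ with slope $a$. The bounds on the total mass and the pencil masses of $\lambda+\rho$ give
$$t\sum_{a\ne1}|X_a|\le2R,\qquad t|X_a|\le2R\delta=2R^{-5}.\tag{2}$$

If $u$ fixes $x$, then $v=gug^{-1}$ fixes $g(x)$. So if $u,v\in H$ have slope $a\ne1$, the point $(x,g(x))$ lies in $X_a\times X_a$. The triple $(a,g,x)$ determines $u$, and hence $h=gu$. Since $\nu(h)\le t$,
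$$\Pi\le\delta+t\sum_{a\ne1}|X_a|\,\nu(r_{X_a}),$$
where empty sets $X_a$ are omitted.

We have $|X_a|/p\le t|X_a|\le2R^{-5}$, so Lemma 3 gives $\nu(r_{X_a})\ll R^{-5/4}$. By (2),
$$\Pi\ll R^{-6}+R\cdot R^{-5/4}\ll R^{-1/4}.$$
Taking the supremum over $\nu$ proves the lemma. ∎

## 4. The upper bounds

**Proof of Theorem 1.** Put $\theta=(\alpha/2)^{2^J}$. The hypothesis gives $N\le p$ and $\alpha N\ge2$. In particular $L$ is finite, and we may assume it is nonempty. Take
$$n=\lceil J/3\rceil,\qquad R=N^{1/n},\qquad \delta=R^{-6}\ge N^{-18/J}.$$
If some pencil contains at least $\delta|L|$ lines of $L$, we are done. Suppose that none does. We show that $J$ is then bounded.

The function $\mathbf 1_{L\cap G}/|L|$ is a $1$-weight. The horizontal and vertical lines form two pencils, so $\alpha\le\Phi(1)+2\delta$. Put
$$\phi_j=\max\{\Phi(R^{-j}),\,R^{-1/4}\},$$
so that $\alpha\le3\phi_0$.

For $0\le j\le n$ we have $R^{-j}\ge1/N\ge1/p$. Lemma 4 therefore gives $\phi_j\le C_0\phi_{j+1}^{1/4}$ for an absolute constant $C_0\ge1$. Iterating,
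$$\alpha\le3C_0^{4/3}\,\phi_{n+1}^{1/4^{n+1}}.$$
Lemma 3, with $X=Y$ and $t=R^{-n-1}=1/(RN)$, gives
$$\phi_{n+1}\ll N^{-1/(4n)}+N/p\ll\theta^{1/(4n)}.$$
Consequently
$$\alpha\ll(\alpha/2)^E,\qquad\text{where } E=\frac{2^J}{n\,4^{n+2}}.$$
If $E\ge1$, then $(\alpha/2)^E\le\alpha2^{-E}$. So $E\ll1$ in all cases. Since $E\to\infty$ as $J\to\infty$, we have $J\le J_0$ for an absolute constant $J_0$.

For such $J$ the theorem is trivial. Every line of $L$ meets the grid, so some grid point lies on at least $N^{-2}|L|\ge N^{-2J_0/J}|L|$ of them. ∎

**Proof of Theorem 2(b).** Let $L$ be a set of $\alpha$-rich lines in general position. Each grid point lies on at most two of them, so $|L|\le2N^2$. We may therefore assume that $N$ is large in terms of $\alpha$.

Take $J=\lfloor\log\log N\rfloor$. Then $2^J\le(\log N)^{\log2}\le\log N/\log\log N$, so
$$(2/\alpha)^{2^J}\le N^{\log(2/\alpha)/\log\log N}\le\min\{N,\ p/N\}.$$
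Theorem 1 gives $|L|\le2N^{C/J}$, as required. ∎

## 5. The lower bound

Let $k\ge1$ and $s\ge2$ be integers, and let $Q$ be the product of the first $k$ primes. All divisors below are positive. We use the $2^k$ lines
$$g_a(x)=ax+a^2,\qquad a\mid Q.$$
Let $D$ be a nonempty set of divisors of $Q^{s-1}$. Write $\eta_a$ for the proportion of $d\in D$ for which the rational number $d/a$ is not in $D$.

**Lemma 5.** *Suppose $s^{k+2}Q^s\le N\le p$. Then the lines $g_a$ are in general position, and there is a set $Y\subset F$ of size $N$ with*
$$|g_aY\setminus Y|\le(2\eta_a+3/s)N\qquad\text{for all }a\mid Q.\tag{3}$$

*Proof.* Put $M=sQ^s$. Since $M<p$, the integers $0,1,\dots,M$ are distinct in $F$. In particular the slopes $a$ are distinct and nonzero. A point $(x,y)$ lies on at most two of the lines, because $a^2+ax=y$ is a quadratic equation in $a$.

For $z\in F$, define the *block*
$$B(z)=\Big\{\frac{z+v}{d}:\ d\in D,\ v=0,1,\dots,M-1\Big\}.$$
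It is indexed by $b=|D|M\le s^{k+1}Q^s\le N/s$ pairs $(d,v)$. We have
$$g_a\Big(\frac{z+v}{d}\Big)=\frac{z+(v+ad)}{d/a},\qquad ad\le Q^s=M/s.$$
So $g_a$ moves at most $(\eta_a+1/s)b$ points of a block out of that block.

It remains to assemble blocks into a set of the right size. Put $m=\min\{N,|F|-N\}$, with $m=N$ if $F$ is infinite. A permutation of a finite set moves equally many points out of a subset and out of its complement. It therefore suffices to find a set of size $m$ satisfying (3). We may assume $m\ge1$.

Put $n=\lceil2m/b\rceil$. Choose $z_1,\dots,z_n$ independently and uniformly from a fixed subset of $F$ of size $2m$. Consider the $T=nb\ge2m$ expressions $(z_i+v)/d$. Two expressions with different indices $(i,d,v)$ are distinct affine functions of $z_1,\dots,z_n$, so they agree with probability at most $1/(2m)$. For some choice of the $z_i$, the number of agreeing ordered pairs, including the diagonal, is thus at most
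$$T+T^2/(2m)\le T^2/m.$$
By Cauchy–Schwarz, the expressions take at least $m$ distinct values.

List the blocks $B(z_1),\dots,B(z_n)$ in turn, and keep the first $m$ distinct elements. The resulting set is the union of at most $n-1$ whole blocks and a subset of one more. Since $(n-1)b<2m\le2N$, the number of points that $g_a$ moves out of it is at most
$$2N(\eta_a+1/s)+b\le(2\eta_a+3/s)N.$$
This proves (3). ∎

Chebyshev's estimate gives $\log Q\ll k\log(2k)$. Hence
$$\log(s^{k+2}Q^s)\ll sk\log(2k).\tag{4}$$

**Proof of Theorem 2(a).** Put $\Lambda=(1-\alpha)\log N/\log\log N$. For $Y=\{1,\dots,N\}$, the lines $y=x$ and $y=N+1-x$ are $1$-rich, and they are not parallel because $p\ge3$. So $\mathrm{RLGP}\ge2$. We may therefore assume that $\Lambda$, and hence $N$, exceeds any given absolute constant.

Take $k=\lfloor c_0\Lambda^{1/2}\rfloor$ and $s=\lceil5k/(1-\alpha)\rceil$, where $c_0$ is a small absolute constant. By (4), $s^{k+2}Q^s\le N$.

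Let $D$ consist of all divisors of $Q^{s-1}$. Then $d/a\notin D$ only if one of the $k$ prime exponents of $d$ is zero, so $\eta_a\le k/s$. Lemma 5 gives
$$|g_aY\setminus Y|\le5kN/s\le(1-\alpha)N.$$
Thus all $2^k$ lines $g_a$ are $\alpha$-rich. ∎

## 6. A better exponent

**Theorem 6.** *Theorem 2(a) holds with the exponent $2/3$ in place of $1/2$.*

*Proof.* We choose $D$ to be a level set of a smooth function, as in the usual proof of Cheeger's inequality. Let $p_1,\dots,p_k$ be the primes dividing $Q$. Define $f$ on the positive rationals by
$$f\Big(\prod_ip_i^{e_i}\Big)=\prod_i\sin\frac{\pi e_i}{s}\qquad(0\le e_i<s),$$
and $f=0$ elsewhere. Put $f_a(d)=f(d/a)$. The identities
$$\sum_{e=0}^{s-1}\sin^2\frac{\pi e}s=\frac s2,\qquad \sum_{e=1}^{s-1}\sin\frac{\pi e}s\sin\frac{\pi(e-1)}s=\frac s2\cos\frac\pi s$$
show that, for $a\mid Q$,
$$\langle f,f_a\rangle\ge\cos^k(\pi/s)\,\|f\|_2^2\ge\Big(1-\frac{k\pi^2}{2s^2}\Big)\|f\|_2^2.$$
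Therefore
$$\|f^2-f_a^2\|_1\le\|f-f_a\|_2\,\|f+f_a\|_2\le\frac{2\pi\sqrt k}{s}\|f\|_2^2.$$

For $\tau>0$, let $D_\tau=\{d:f(d)^2>\tau\}$. Then
$$\int_0^\infty|D_\tau|\,d\tau=\|f\|_2^2,\qquad \int_0^\infty\#\{d\in D_\tau:d/a\notin D_\tau\}\,d\tau\le\|f^2-f_a^2\|_1.$$
Averaging over $a$, we find a nonempty $D=D_\tau$ for which the mean of $\eta_a$ is at most $2\pi\sqrt k/s$. At least $2^{k-1}$ divisors $a$ then satisfy $\eta_a\le4\pi\sqrt k/s$. For these, $2\eta_a+3/s\le30\sqrt k/s$.

As before, we may assume that $\Lambda$ is large. Take $k=\lfloor c_0\Lambda^{2/3}\rfloor$ and $s=\lceil30\sqrt k/(1-\alpha)\rceil$, with $c_0$ small. By (4), Lemma 5 applies, and it gives $2^{k-1}$ lines in general position that are $\alpha$-rich. ∎
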